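# A direct proof of the Ichiba–Karatzas theorem on degenerate competing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three particles move on the line with rank-dependent drifts. The outer two diffuse and the middle one does not. The main theorem of Ichiba and Karatzas says that this system has a weak solution, unique in law, which is strong and pathwise unique until the first triple collision and is neither afterwards. We prove this for all drifts, using only textbook stochastic calculus and the theorems of Plancherel and Lusin. No reflected Brownian motion or excursion theory is needed. The proof also closes a gap in the original argument for the last assertion.

## 1. Introduction

For $x\in\mathbb R^3$ let $x_{(1)}\ge x_{(2)}\ge x_{(3)}$ be the ranked coordinates, with ties resolved in favour of the lowest index. Let $m(x)$ be the index of rank 2. Fix $\delta\in\mathbb R^3$. Put $b_i(x)=\delta_k$ if $i$ has rank $k$, and $\sigma_i(x)=1_{\{i\ne m(x)\}}$. The system is

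$$dX_i=b_i(X)\,dt+\sigma_i(X)\,dB_i\quad(i=1,2,3),\qquad X(0)=x, \tag{1}$$

where $B$ is a three-dimensional Brownian motion. Write $\sigma=\operatorname{diag}(\sigma_i)$, $\mathbf e=(1,1,1)$, $\Delta=\mathbb R\mathbf e$, and

$$\|x\|=x_{(1)}-x_{(3)},\qquad \gamma(x)=\min_{i\ne j}|x_i-x_j|,\qquad S=\inf\{t:X(t)\in\Delta\}.$$

Thus $\|\cdot\|$ is a seminorm vanishing exactly on $\Delta$, and $S$ is the time of the first triple collision. The Euclidean norm is $|\cdot|$.

**Theorem.** Let $\delta\in\mathbb R^3$.

* **(a)** Equation (1) has a weak solution for every $x$. Every solution spends zero time in $\{\gamma=0\}$, and the local time of $\|X\|$ at $0$ vanishes.
* **(b)** The solution is unique in law and is strong Markov.
* **(c)** Two solutions with the same $x$ and $B$ agree up to time $S$. The process $X(\cdot\wedge S)$ is adapted to the completed filtration of $B$.
* **(d)** Let $x\notin\Delta$. Then $P(S<\infty)>0$, and this probability is $1$ if $\delta_1=\delta_2=\delta_3$. For every solution and every $u>0$, the path $X(\cdot\wedge(S+u))$ is not a.s. equal to a measurable function of $B$. There are two solutions with the same $x$ and $B$ that differ on $[S,S+u]$ with positive probability.

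This contains Theorem 3.1 of [IK]. There $x_1>x_2>x_3$, the two properties in (a) are imposed as side conditions, and the proof is written under the assumption $P(S<\infty)=1$.

### Previous work

For strictly positive variances, weak existence and uniqueness are due to Bass and Pardoux [BP]. Strong solvability for two particles is due to Fernholz, Ichiba, Karatzas and Prokaj [FIKP], building on [P]. For positive variances, Ichiba, Karatzas and Shkolnikov [IKS] extended it to many particles up to the first triple collision, and conjectured that it fails afterwards.

The only treatment of (1) that I know is [IK]; the sequel [FIKR] concerns a different system from that paper. The proof in [IK] has three parts.

1. It builds the ranks from an obliquely reflected Brownian motion, using theorems of Harrison–Reiman, Varadhan–Williams and Reiman–Williams.
2. It recovers the names from an infinite product of random permutations attached to excursions, and cancels local times by a downcrossing limit.
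3. It obtains (c) from [FIKP, IKS], and argues for (d) by permuting the names after $S$.

The argument for (d) has a gap. In [IK] the motion $B$ is defined from the names, so permuting the names changes $B$. In fact, two solutions with the same $B$ satisfy $\langle X_i,X_j'\rangle=0$ for $i\neq j$, and this fails if $X'$ is a nontrivial relabelling of $X$ on an interval. Relabelling therefore does not contradict pathwise uniqueness. It applies equally well to $dX=dB$ started at $0$.

### What is new

Parts (a)–(c) get short direct proofs that replace all of the machinery above. Existence follows by mollification, and uniqueness in law from one Fourier identity. The side conditions turn out to be automatic.

Part (d) rests on a new observation: in the absence of drift, the Varadhan–Williams harmonic function, evaluated at the *difference* of two solutions, is a submartingale. This part is longer than the corresponding paragraph of [IK], because it has to supply the missing argument.

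Several ideas are borrowed, and are proved here in the form needed. The $L^2$ method is the classical one for planar diffusions, going back to Cordes and Krylov (see [K] and [SV, §7.3]). Section 4 follows the method of Le Gall [L], as used in [FIKP]. The function $\varphi$ comes from [VW]. Perturbing the noise so that two copies never visit the singular point together is Tsirelson's idea [T]. His theorem was applied to strong solvability on star graphs in [HR].

## 2. Preliminaries

We use the following facts about time-homogeneous equations with bounded Borel coefficients [KS, §5.4].

* Solutions of the martingale problem are the laws of weak solutions.
* A solution restarted at a stopping time is, conditionally on the past, again a solution.
* If the one-dimensional marginals are unique for every starting point, then so is the law.
* Existence and uniqueness in law for every starting point imply the strong Markov property.

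**Lemma 1.** Let $U$ be a real Itô process. Suppose that, up to a stopping time $\zeta\le T$, its drift is bounded by $\Lambda$ and $\frac12\le d\langle U\rangle/dt\le2$. Then for Borel $f\ge0$,

$$E\int_0^\zeta f(U)\,dt\le C(\Lambda,T)\int_{\mathbb R}f.$$

*Proof.* By Tanaka's formula, the expected local time at any level is at most $E|U(\zeta)-U(0)|+\Lambda T$. Apply the occupation formula. ∎

Since $\sigma_i+\sigma_j\ge1$ for $i\ne j$, the lemma applies to $X_i-X_j$. So every solution spends zero time in $\{\gamma=0\}$, and the rule for ties is immaterial. We may therefore permute the indices of $(X,B)$. We may also replace $(X,B)$ by $(-X,-B)$, which changes $\delta$ to $-(\delta_3,\delta_2,\delta_1)$. "By symmetry" refers to these operations.

The next lemma is the Yamada–Watanabe construction.

**Lemma 2.** Let $(X,B)$ be a solution, and let $\pi(B,\cdot)$ be the conditional law of $X$ given $B$. Let $B'$ be a Brownian motion in a filtration $(\mathcal G_t)$. Extend its probability space by drawing $X'$, conditionally on $\mathcal G_\infty$, from $\pi(B',\cdot)$. Then $(X',B')$ has the law of $(X,B)$, and all $(\mathcal G_t)$-martingales remain martingales when the filtration is enlarged by that of $X'$. In particular, $(X',B')$ solves (1) in the enlarged filtration.

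*Proof.* The equality of laws is immediate. The path $(X,B)|_{[0,t]}$ is independent of the later increments of $B$. Hence the conditional law of $X'|_{[0,t]}$ given $\mathcal G_\infty$ depends only on $B'|_{[0,t]}$. So $X'|_{[0,t]}$ and $\mathcal G_\infty$ are conditionally independent given $\mathcal G_t$, which preserves martingales. ∎

## 3. Existence and uniqueness in law

**Existence.** Convolve $b$ and $\sigma$ with a smooth probability density supported in the ball of radius $1/n$. The resulting coefficients $b^n,\sigma^n$ are Lipschitz and uniformly bounded. So the corresponding equations have solutions $X^n$, and their laws are tight. Let $X$ be a subsequential limit.

We still have $\sigma^n_i+\sigma^n_j\ge1$, so $(\sigma_i^n)^2+(\sigma_j^n)^2\ge\frac12$. Lemma 1 gives

$$E\int_0^T1_{\{\gamma(X^n)<\eta\}}\,dt\le C\eta$$

uniformly in $n$. By lower semicontinuity the same bound holds for $X$, so $X$ spends zero time in $\{\gamma=0\}$. Near each point outside this set, $(b^n,\sigma^n)$ is eventually constant and equal to $(b,\sigma)$. By Skorokhod's representation and bounded convergence, $X$ solves the martingale problem for (1).

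**Reduction to the plane.** Let $\Pi$ be the orthogonal projection onto the plane $V=\mathbf e^\perp$. For any solution write $X=Y+\bar X\mathbf e$ with $Y=\Pi X$. Then

$$dY=\Pi b(Y)\,dt+\Pi\sigma(Y)\,dB. \tag{2}$$

Let $p(y)$ be the unit vector with coordinates $p_k(y)=1_{\{m(y)=k\}}$. The middle particle has no noise, so $p(Y)\cdot dX=\delta_2\,dt$. Equivalently,

$$d\bar X=\delta_2\,dt-p(Y)\cdot dY.$$

Thus $x$ and the law of $Y$ determine the law of $X$.

**Uniqueness.** Let $Y$ solve (2) from $y\in V$, and put $\mu(A)=E\int_0^\infty e^{-\lambda t}1_A(Y(t))\,dt$. For $\xi\in V$, Itô's formula for $e^{-\lambda t+\mathrm i\xi\cdot Y}$ gives the following identity of Fourier transforms:

$$\hat\mu(\xi)=\frac{2e^{\mathrm i\xi\cdot y}+2\mathrm i\,\xi\cdot\widehat{b\mu}(\xi)+\sum_k\xi_k^2\,\widehat{p_k\mu}(\xi)}{2\lambda+|\xi|^2}. \tag{3}$$

On $V$ we have $\sum_k\xi_k^4=\frac12|\xi|^4$. By Cauchy–Schwarz,

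$$|\hat\mu|\le\frac2{2\lambda+|\xi|^2}+\frac{|\widehat{b\mu}|}{\sqrt{2\lambda}}+\frac{|\widehat{p\mu}|}{\sqrt2}. \tag{4}$$

Take $\lambda$ so large that $\kappa:=|\delta|/\sqrt{2\lambda}+1/\sqrt2<1$.

Let $g$ be a centred Gaussian density on $V$. Since $\mu\ge0$, $|p|=1$ and $|b|=|\delta|$, we have pointwise

$$|(p\mu)*g|\le\mu*g,\qquad |(b\mu)*g|\le|\delta|\,(\mu*g).$$

The first term on the right of (4) lies in $L^2(V)$. Multiplying (4) by $|\hat g|\le1$ and applying Plancherel's theorem, we get

$$\|\mu*g\|_{L^2}\le C_\lambda+\kappa\|\mu*g\|_{L^2}.$$

These norms are finite, so they are bounded uniformly in $g$. Hence $\mu$ has a density in $L^2(V)$.

Now let $\nu$ be the difference of the measures $\mu$ of two solutions from $y$. It satisfies (3) without the term $2e^{\mathrm i\xi\cdot y}$. Plancherel's theorem gives $\|\nu\|_{L^2}\le\kappa\|\nu\|_{L^2}$, so $\nu=0$. This holds for all large $\lambda$. By uniqueness of Laplace transforms and path continuity, the two solutions have the same one-dimensional marginals. The facts in Section 2 now give (b).

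**The local time.** The set $\{y\in V:\|y\|<\eta\}$ has area $C\eta^2$. Since $\mu\in L^2$, Cauchy–Schwarz shows that its $\mu$-measure is $o(\eta)$. The semimartingale $\|X\|=\frac12\sum_{i<j}|X_i-X_j|$ has a bounded rate of quadratic variation. By Fatou's lemma, its expected local time at $0$ up to time $T$ is at most

$$C\liminf_{\eta\downarrow0}\eta^{-1}E\int_0^T1_{\{\|X\|<\eta\}}\,dt=0.$$

This completes (a). ∎

## 4. Before the triple collision

Let $X,X'$ be solutions with the same $x$ and $B$, and let $\tau=\inf\{t:X(t)\ne X'(t)\}$. Suppose that $P(\tau<S)>0$. On this event, some particle is strictly lowest or strictly highest at time $\tau$. By conditioning, restarting at $\tau$ and symmetry, we may assume that $\tau=0$ and that particle 3 is strictly lowest initially.

Let $\zeta>0$ be the minimum of $1$ and the first time particle 3 meets another particle in $X$ or $X'$. Up to time $\zeta$, both $U=X_1-X_2$ and $U'=X_1'-X_2'$ solve

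$$dU=1_{\{U\ge0\}}\,d\tilde B_1-1_{\{U<0\}}\,d\tilde B_2,\qquad \tilde B_i(t)=B_i(t)+(\delta_1-\delta_2)t.$$

Pass to an equivalent measure under which $\tilde B$ is a Brownian motion on $[0,1]$. Up to $\zeta$, the process $Z=U-U'$ is then a martingale with $d\langle Z\rangle=2\cdot1_{\{UU'<0\}}dt$.

For $\theta\in[0,1]$, the martingale $U^\theta=\theta U+(1-\theta)U'$ has variance rate in $[\frac12,1]$. When $UU'<0$,

$$\frac1{|Z|}=\lim_{\eta\downarrow0}\frac1{2\eta}\int_0^11_{\{|U^\theta|<\eta\}}\,d\theta.$$

Fatou's lemma and Lemma 1 give $E\int_0^\zeta1_{\{UU'<0\}}|Z|^{-1}dt<\infty$.

Put $f_\eta(z)=\sqrt{z^2+\eta^2}$. For $z\ne0$ we have $0\le f_\eta''(z)\le1/|z|$, and $f_\eta''(z)\to0$ as $\eta\downarrow0$. By Itô's formula and dominated convergence,

$$E|Z(t\wedge\zeta)|\le\eta+E\int_0^\zeta f_\eta''(Z)1_{\{UU'<0\}}\,ds\longrightarrow0.$$

So $X$ and $X'$ have the same ranking on $[0,\zeta)$, and therefore agree there. This contradicts $\tau=0$.

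Next apply Lemma 2 with $B'=B$. The two solutions are conditionally independent given $B$, and their paths stopped at $S$ agree. Hence the stopped path is a function of $B$. Therefore $X(t\wedge S)=E[X(t\wedge S)\mid B]$, and the right side depends only on $B|_{[0,t]}$. This proves (c). ∎

## 5. After the triple collision

Here is the idea, ignoring drifts. There is a function $\varphi$ such that $\varphi(X)$ gains in expectation only at triple collisions. For a second solution $X'$, the process $\varphi(X-X')$ is a submartingale. At each triple collision of $X$ that $X'$ does not share, it gains a fixed fraction of what $\varphi(X)$ gains. An arbitrarily small change of the noise prevents shared collisions, and so forces the two solutions apart.

In this section $c,C$ denote positive absolute constants.

### 5.1 One function for three operators

Let $L_k=\frac12\sum_{i\ne k}\partial_i^2$. Define $\alpha\in(0,1)$ by $\tan(\alpha\pi/4)=\frac12$, and set

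$$\varphi(x)=\operatorname{Re}z^\alpha,\qquad z=(x_{(1)}-x_{(3)})+\mathrm i\,(x_{(1)}-2x_{(2)}+x_{(3)}).$$

Here $|\arg z|\le\pi/4$, so $c\|x\|^\alpha\le\varphi(x)\le C\|x\|^\alpha$. The function $\varphi$ is even and homogeneous of degree $\alpha$. It is invariant under permutations and under translations along $\Delta$.

**Lemma 3.** Off $\Delta$, the function $\varphi$ is $C^2$ and $|\nabla\varphi(x)|\le C\|x\|^{\alpha-1}$. Moreover $L_k\varphi(x)\ge0$ for **every** $k$, with equality if and only if $x_k=x_{(2)}$.

*Proof.* Work in the chamber $x_1\ge x_2\ge x_3$, where $\nabla z=(1+\mathrm i,\,-2\mathrm i,\,-1+\mathrm i)$. On the wall $x_2=x_3$ we have $\arg z=\pi/4$. There $(\partial_2-\partial_3)\varphi$ is a positive multiple of

$$\operatorname{Re}\Big(e^{\mathrm i\alpha\pi/4}\,\frac{1-3\mathrm i}{1+\mathrm i}\Big)=2\sin\frac{\alpha\pi}4-\cos\frac{\alpha\pi}4=0.$$

The wall $x_1=x_2$ gives the complex conjugate computation. The normal derivatives thus vanish, so the even extension across each wall is $C^2$. The gradient bound follows by homogeneity.

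Put $\omega=(2-\alpha)\arg z$. The squares of the entries of $\nabla z$ are $2\mathrm i,-4,-2\mathrm i$, so

$$(L_1\varphi,L_2\varphi,L_3\varphi)=\alpha(1-\alpha)|z|^{\alpha-2}\,\big(2\cos\omega+\sin\omega,\ 0,\ 2\cos\omega-\sin\omega\big).$$

Finally, $|\omega|\le\pi/2-\alpha\pi/4=\arctan2$. Hence all three entries are nonnegative. The first vanishes exactly when $x_1=x_2$, and the third exactly when $x_2=x_3$. ∎

**Triple collisions occur.** Let $x\notin\Delta$, and first suppose that the drifts are equal. Then $\varphi(X)$ is a nonnegative local martingale on $[0,S)$, so it is a.s. bounded there. But $X_1-X_2$ is a martingale with infinite total quadratic variation, so it is unbounded on $[0,\infty)$. Thus $S<\infty$ a.s.

For general drifts, $b=\delta_2\mathbf e+\sigma(b-\delta_2\mathbf e)$. By Girsanov's theorem and (b), the law of $X$ on each $[0,T]$ is equivalent to the law with all drifts equal to $\delta_2$. Hence $P(S<\infty)>0$.

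### 5.2 The gain at one collision

Call two solutions $(X,B)$, $(X',B')$ in a common filtration a *linked pair* if

$$d\langle B_i,B_j'\rangle=1_{\{i=j\}}\,\rho(t)\,dt\qquad\text{with }\tfrac14\le\rho\le1.$$

Their initial values may be random and different. This property is preserved by conditioning and restarting at a stopping time. Write $D=X-X'$, $m=m(X)$ and $m'=m(X')$, and define

$$q=\begin{cases}L_k\varphi(D)&\text{if }\{m,m',k\}=\{1,2,3\},\\ 0&\text{if }m=m'.\end{cases}$$

If $m\ne m'$ then $D\notin\Delta$, so $q$ is well defined. By Lemma 3, $q\ge0$.

**Lemma 4.** There is an absolute constant $K\ge1$ such that the following holds whenever $|\delta|\le1$ and $X(0)\in\Delta$.

1. $E\varphi(X(1))\ge c$.
2. For a linked pair with $\|X'(0)\|=Kr$ and $0<r\le1$, we have $E\int_0^{r^2}q\,dt\ge cr^\alpha$.

*Proof.* We start with the second claim. Let $K=6M$, where $M\ge1$ is chosen below. Brownian scaling reduces the claim to $r=1$, with $\delta$ replaced by $r\delta$. By conditioning and symmetry, assume

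$$X_1'(0)-3M\ge X_2'(0)\ge X_3'(0).$$

We push $X$ in the direction $v=(-1,1,0)$. Let $h=M(v-v_m\mathbf e)$. For $m=1,2,3$ this equals, respectively,

$$M(0,2,1),\qquad M(-2,0,-1),\qquad M(-1,1,0).$$

Note that $\sigma(X)h=h$. Let $dQ/dP$ be the stochastic exponential of $\int h\cdot dB$ at time 1. Define $N,N'$ by

$$X(t)=X(0)+\int_0^th\,ds+N(t),\qquad X'(t)=X'(0)+\int_0^t\rho\,\sigma(X')h\,ds+N'(t).$$

Under $Q$, each coordinate of $N$ and $N'$ has drift and variance rate bounded by 1. Fix an absolute $M$ so large that the event

$$A=\{\|N(t)\|<M/32\text{ and }\|N'(t)\|<M/32\text{ for all }t\le1\}$$

has $Q(A)\ge\frac12$. Since $|h|^2\le5M^2$, Cauchy–Schwarz gives $P(A)\ge\frac14e^{-5M^2}$. We now argue pathwise on $A$, for $t\le1$.

Modulo $\Delta$ we have $X(t)=Mtv+N(t)$. Therefore

$$X_2-X_3>M(t-\tfrac1{32}),\qquad X_3-X_1>M(t-\tfrac1{32}), \tag{5}$$

and $m=3$ for $t\ge\frac1{32}$. Also $\|X'(t)-X'(0)\|<3M$. So particle 1 stays strictly highest in $X'$, and $m'\in\{2,3\}$.

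The push adds a drift to $X_2'-X_3'$. This drift is always at least $-M$, and after time $\frac1{32}$ it equals $\rho M1_{\{m'=3\}}$. Let $\ell(t)$ be the time in $[\frac1{32},t]$ during which $m'=3$. Then, for $t\ge\frac1{32}$,

$$X_2'(t)-X_3'(t)\ge-\frac M{16}+\frac M4\,\ell(t).$$

So $m'(t)=2$ whenever $\ell(t)>\frac14$, which forces $\ell(1)\le\frac14$.

Thus $(m,m')=(3,2)$ on a subset of $[\frac12,1]$ of measure at least $\frac14$. At these times $q=L_1\varphi(D)$, and the bounds above give

$$D_2-D_1\ge M/4,\qquad D_3-D_1\ge M/4,\qquad\|D\|\le12M.$$

These inequalities define a set that is compact modulo $\Delta$. On it $L_1\varphi>0$ by Lemma 3, so $q\ge c$. This proves the second claim.

For the first claim, omit $X'$ and $N'$ from the argument and use (5) at $t=1$. ∎

### 5.3 Adding up the gains

**Proposition 5.** There is an absolute $\delta_*\in(0,1]$ with the following property. Let $|\delta|\le\delta_*$, and let $X,X'$ be a linked pair with $X(0)\in\Delta$. Suppose that, almost surely, $X$ and $X'$ are never in $\Delta$ at the same time. Then

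$$a:=E\sup_{t\le2}\|D(t)\|^\alpha\ge c.$$

*Proof.* Assume $a<\infty$ and $|\delta|\le1$. Since $|w|^{\alpha-1}$ is integrable near $w=0$, Lemma 1 gives

$$E\int_0^2\gamma(X)^{\alpha-1}dt\le C. \tag{6}$$

This will control all drift terms.

*Step 1: Itô's formula for $\varphi(D)$.* Distinct coordinates of $D$ have zero covariation. Writing $\sigma_i=\sigma_i(X)$ and $\sigma_i'=\sigma_i(X')$, we have

$$d\langle D_i\rangle/dt=\rho(\sigma_i-\sigma_i')^2+(1-\rho)(\sigma_i+\sigma_i').$$

By Lemma 3, the second-order term in Itô's formula is therefore

$$\rho q+(1-\rho)(L_m+L_{m'})\varphi(D)\ge q/4.$$

The first-order drift is $\nabla\varphi(D)\cdot(b(X)-b(X'))$. It vanishes unless some pair $i,j$ is ordered differently in $X$ and $X'$. In that case $\|D\|\ge|X_i-X_j|\ge\gamma(X)$. So this drift is at most $C|\delta|\gamma(X)^{\alpha-1}$ in absolute value.

To avoid the singularity on $\Delta$, apply Itô's formula to $\chi_j(\varphi(D))$. Here the $\chi_j$ are smooth, convex, zero near $0$, and satisfy $0\le\chi_j'\uparrow1$ on $(0,\infty)$. Drop the nonnegative $\chi_j''$ term and let $j\to\infty$. With (6), this yields

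$$E\int_0^2q\,dt\le Ca+C|\delta|. \tag{7}$$

*Step 2: successive collisions.* Put $s_0=0$ and, as long as $s_n<\infty$,

$$r_n=\frac{\|X'(s_n)\|}K=\frac{\|D(s_n)\|}K>0,\qquad t_n=s_n+r_n^2,\qquad s_{n+1}=\inf\{t\ge t_n:X(t)\in\Delta\}.$$

Then $s_n\to\infty$. Otherwise $r_n\to0$, and both solutions would be in $\Delta$ at the time $\lim s_n$.

The intervals $[s_n,t_n)$ with $s_n\le1$ and $r_n\le1$ are disjoint and lie in $[0,2]$. Apply Lemma 4(2) to each of them, conditionally on the past at $s_n$. At most one index has $s_n\le1$ and $r_n>1$, and for that index $r_n\le\sup_{t\le2}\|D(t)\|$. Hence

$$\Sigma:=E\sum_n1_{\{s_n\le1\}}r_n^\alpha\le C\,E\int_0^2q\,dt+a. \tag{8}$$

*Step 3: Itô's formula for $\varphi(X)$.* Since $\varphi$ vanishes on $\Delta$,

$$\varphi(X(1))=\sum_n1_{\{s_n\le1\}}\,\varphi(X(s_{n+1}\wedge1)).$$

On $[t_n,s_{n+1})$ the process $X$ avoids $\Delta$, and $L_m\varphi(X)=0$. There $\varphi(X)$ is a local martingale plus a drift bounded by $C|\delta|\gamma(X)^{\alpha-1}$. Localization, Fatou's lemma and (6) give

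$$E\varphi(X(1))\le E\sum_n1_{\{s_n\le1\}}\,\varphi(X(t_n\wedge1))+C|\delta|.$$

On $\{s_n\le1\}$ we have $X(s_n)\in\Delta$ and $(t_n\wedge1)-s_n\le r_n^2\wedge1$. So $E[\|X(t_n\wedge1)\|\mid\mathcal F_{s_n}]\le Cr_n$. By Jensen's inequality and Lemma 4(1),

$$c\le E\varphi(X(1))\le C\Sigma+C|\delta|. \tag{9}$$

Together, (7)–(9) give $c\le Ca+C|\delta|$. Now take $\delta_*$ small. ∎

### 5.4 Proof of (d)

Let $(X,B)$ be a solution from $x\notin\Delta$, and let $u>0$. Replacing $X$ by $RX(\cdot/R^2)$ replaces $(\delta,u)$ by $(\delta/R,R^2u)$. So we may assume $|\delta|\le\delta_*$ and $u\ge3$. Fix $T$ with $P(S\le T)>0$.

**Perturbing the noise.** Let $W$ be an independent Brownian motion. For $\varepsilon>0$, put $\rho=\frac14$ when $\|X\|<\varepsilon$ and $\rho=1$ otherwise. Define the Brownian motion

$$B^\varepsilon=\int\rho\,dB+\int\sqrt{1-\rho^2}\,dW.$$

Since $X$ spends zero time in $\Delta$, we have $B^\varepsilon\to B$ locally uniformly in probability as $\varepsilon\downarrow0$. Lemma 2 provides $X^\varepsilon$ such that $(X^\varepsilon,B^\varepsilon)$ has the law of $(X,B)$ and $X,X^\varepsilon$ is a linked pair.

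**No shared collisions.** Let $H=|\Pi X|^2+|\Pi X^\varepsilon|^2$, so that $H(0)>0$. When $H$ is small enough, $\rho=\frac14$. Each of the four diffusing coordinates contributes $\frac23$ to the drift of $H$. So this drift is at least $\frac83-C\sqrt H$, while

$$d\langle H\rangle\le4(1+\rho)H\,dt=5H\,dt.$$

Since $\frac83>\frac52$, the process $\log H$ has nonnegative drift while $0<H\le2\beta$, for some constant $\beta\in(0,H(0))$. By optional stopping, the probability that $H$ goes from $\beta$ to a level $\eta<\beta$ before reaching $2\beta$ is at most $\log2/\log(2\beta/\eta)$. This tends to $0$ with $\eta$. A continuous path crosses $[\beta,2\beta]$ only finitely often in bounded time, so $H$ never vanishes.

We may therefore apply Proposition 5 to the pair restarted at $S$, conditionally on $\{S\le T\}$. This gives

$$E\Big[\sup_{S\le t\le S+2}\|X(t)-X^\varepsilon(t)\|^\alpha\ \Big|\ S\le T\Big]\ge c\qquad\text{for all }\varepsilon>0. \tag{10}$$

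**The solution is not strong.** Suppose that $X(\cdot\wedge(S+u))$ is a measurable function of $B$. Then

$$\big(S,\ X(\cdot\wedge(S+u))\big)=\Phi(B)\quad\text{a.s.}$$

for a Borel map $\Phi$ with values in $[0,\infty]\times C([0,\infty),\mathbb R^3)$. The corresponding pair for $X^\varepsilon$ is $\Phi(B^\varepsilon)$.

By Lusin's theorem, $\Phi$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to 1. Both $B$ and $B^\varepsilon$ have Wiener law, and $B^\varepsilon\to B$ in probability. Hence $\Phi(B^\varepsilon)\to\Phi(B)$ in probability.

As $u\ge3$, the supremum in (10) then tends to $0$ in probability on $\{S\le T\}$. On that event it is also bounded in $L^2$, uniformly in $\varepsilon$, because the coefficients are bounded. So its conditional expectation tends to $0$, contradicting (10).

**Pathwise uniqueness fails.** Apply Lemma 2 with $B'=B$. This gives two solutions with the same Brownian motion that are conditionally independent given $B$. They agree up to $S$, by (c). If they agreed a.s. up to $S+u$, then $X(\cdot\wedge(S+u))$ would be a function of $B$, which we have just excluded. ∎
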